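\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Real zeros of Durfee polynomials: Sharp interlacing and restricted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Durfee polynomial $D_n$ enumerates the partitions of $n$ by the side of
their Durfee square. Huang and Zhang proved that its zeros are real, as
conjectured by Canfield, Corteel, and Savage. We strengthen this in two ways
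for all sufficiently large $n$. First, the negative zeros of $D_n$ and $D_N$
strictly interlace whenever $n<N\le(\sqrt n+1)^2$. This range is optimal up
to an additive constant $3$, and exactly optimal when $n$ is a square.
Second, the zeros are real and simple for basis partitions and for partitions
into distinct parts. The same holds for self-conjugate partitions and for
partitions into odd or even parts, once the parity of the side is fixed.
\end{abstract}

\section{Introduction}

The Durfee square of a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ has side
$d(\mu)=\#\{j:\mu_j\ge j\}$; see Andrews~\cite{Andrews}. Let $p(n,d)$ count
the partitions of $n$ with $d(\mu)=d$, and put
\[
 D_n(x)=\sum_{d=1}^{\lfloor\sqrt n\rfloor}p(n,d)x^d .
\]

Canfield, Corteel, and Savage~\cite{CCS} attached such a polynomial to each
of several families of partitions, and their experiments suggested that for
several families all the zeros are real. For ordinary partitions they proved
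asymptotic normality and, away from the ends of the range of $d$, eventual
log-concavity. A local limit theorem is due to Mutafchiev~\cite{Mutafchiev},
and Boyer and Goh~\cite{BG} discuss the conjecture among other problems on
zeros of partition polynomials. The ordinary case was settled recently.

\begin{theorem}[Huang--Zhang \cite{HZ}]\label{thm:HZ}
For every $n\ge1$, the polynomial $D_n(x)/x$ has only simple negative zeros.
\end{theorem}

This theorem does not compare the zeros for different $n$, and it does not
cover restricted partitions. We address both questions. Denote the negative
zeros of $D_n$ by $-r_{n,1}>-r_{n,2}>\cdots$. We write $D_n\prec D_N$ if all
the negative zeros of the two polynomials fit into one chain
\[
 r_{N,1}<r_{n,1}<r_{N,2}<r_{n,2}<\cdots .
\]

\begin{theorem}\label{thm:interlace}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] If $n<N\le(\sqrt n+1)^2$, then $D_n\prec D_N$.
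\item[(ii)] The relation $D_n\prec D_N$ fails for every
$N\ge(\sqrt n+1)^2+3$. If $n$ is a square, it fails for every
$N>(\sqrt n+1)^2$.
\end{enumerate}
\end{theorem}

A \emph{basis partition} is the partition of least size having a given vector
of successive ranks~\cite{NSW}. Fix $r\in\{0,1\}$, and let $f(n,d)$ count one
of the following families:
\begin{enumerate}
\item[(a)] partitions of $n$ with Durfee side $d$;
\item[(b)] self-conjugate partitions of $2n+r$ with side $2d+r$;
\item[(c)] partitions of $2n$ into even parts with side $2d+r$;
\item[(d)] partitions of $n$ into odd parts with side $2d+r$;
\item[(e)] basis partitions of $n$ with side $d$;
\item[(f)] partitions of $n$ into distinct parts with side $d$;
\item[(g)] the partitions in (f) with $\mu_{d+1}<d$;
\item[(h)] the partitions in (f) with $\mu_d>d$.
\end{enumerate}

\begin{theorem}\label{thm:families}
For each of the families \textup{(a)--(h)} and all sufficiently large $n$,
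the zeros of $\D_n(x)=\sum_d f(n,d)x^d$ are real and simple.
\end{theorem}

\begin{corollary}\label{cor}
Let $n$ be sufficiently large. In each family, the nonzero terms of the
sequence $(f(n,d))_d$ are strictly log-concave, and the distribution
$f(n,d)/\D_n(1)$ is that of a sum of independent Bernoulli variables.
Moreover, every nonzero nonnegative combination of the polynomials $D_N$ with
$n\le N\le(\sqrt n+1)^2$ has only real zeros.
\end{corollary}

The first sentence follows from Newton's inequalities and from factoring
$\D_n$. For the second, evaluate the combination at the zeros of $D_n$.

We have not computed the threshold for $n$, and we make no claim below it.
In particular, whether Theorem~\ref{thm:interlace}(i) and cases (b)--(h) of
Theorem~\ref{thm:families} hold for every $n$ is left open. Our proofs use
neither Theorem~\ref{thm:HZ} nor machine computation.

We follow the plan of~\cite{HZ}, which divides the negative axis into four
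ranges and counts sign changes by means of a continuous phase. The ranges are
governed by a limit function at the origin, two conjugate saddle points, the
frequencies $\pm\pi$ of an alternating sum, and a dominant monomial. The main
term~\eqref{eq:G} reduces to that of~\cite{HZ} in case~(a). The estimates
there allow relative errors close to $1$, whereas the phases of $D_n$ and
$D_{n+1}$ differ by $O(n^{-1/2})$, so we need different ones.

Section~\ref{sec:prelim} introduces the saddle points, which have the form
familiar from Szekeres~\cite{Szekeres} and from Nahm sums~\cite{Zagier}.
Section~\ref{sec:central} treats the origin and, for (a)--(d), the
intermediate range. As in~\cite{BG}, the issue is a competition between roots
of unity, and here $q=1$ wins by an exponential factor.
Section~\ref{sec:waves} treats (e)--(h). For these families there is an
interval on which all roots of unity of odd order contribute at the same
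order $n^{-3/4}$. We show that the other roots together contribute less than
$0.95$ times the amplitude of $q=1$, and we cross the end of the interval
with an Airy approximation. Section~\ref{sec:outer} treats large $|x|$ and
completes the proofs.

\section{Preliminaries}\label{sec:prelim}

Write $(w;q)_d=\prod_{j=0}^{d-1}(1-wq^j)$, and let $\|\theta\|$ be the
distance from $\theta$ to $2\pi\mathbb Z$. The letters $c,C$ denote positive
constants that may change from line to line. Throughout,
\[
 x=-X=-e^h,\qquad \lambda=h+i\pi,\qquad z=y+iv .
\]

Let $f_d(q)=\sum_nf(n,d)q^n$ and $F(x,q)=\sum_df_d(q)x^d$. Separating the
rows that meet the Durfee square from those below it gives the following
table. We say that these families have \emph{type I}.
\[
\begin{array}{c|c|c|c}
 &f_d(q)&A&\kappa\\\hline
\text{(a)}&q^{d^2}/(q;q)_d^2&2&2\\
\text{(b)}&q^{2d(d+r)}/(q;q)_{2d+r}&4&2\\
\text{(c)}&q^{(2d+r)(d+r)}/\bigl((q;q)_{2d+r}(q;q)_d\bigr)&4&3\\
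\text{(d)}&q^{(2d+r)(2d+1)}/\bigl((q^2;q^2)_{2d+r}(q;q^2)_{d+r}\bigr)&8&3
\end{array}
\]
The other families have \emph{type II}. For them $\kappa=1$ and
\[
 f_d(q)=\frac12q^{Q(d)}W(q^d)\frac{(-1;q)_d}{(q;q)_d},\qquad
\begin{array}{c|c|c|c}
 &Q(d)&W(w)&A\\\hline
\text{(e)}&d^2&1+w&2\\
\text{(f)}&d(3d-1)/2&1+w^2&3\\
\text{(g)}&d(3d-1)/2&1&3\\
\text{(h)}&d(3d+1)/2&1+w&3
\end{array}
\]
up to the irrelevant constant $f_0$. Case (e) is from~\cite{NSW}, and
(f)--(h) come from Sylvester's dissection~\cite{Sylvester} according to
whether $\mu_d>d$.

In all cases let $Q(d)=Ad^2/2+Bd+B_0$ be the order of $f_d$ at $q=0$. The
degree $m$ of $\D_n$ is the largest $d$ with $Q(d)\le n$. There are constants
$C_d>0$ and $\gamma_0\ge0$ such that
\begin{equation}\label{eq:small-t}
 f_d(e^{-t})\sim C_dt^{-\kappa d-\gamma_0}\quad(t\to0),\qquad
 f_d(e^{-u})\le u^{-\gamma_0}\Bigl(\frac C{du}\Bigr)^{\kappa d}
 \quad(d\ge1,\ 0<u\le1).
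\end{equation}
The inequality follows from $1/(1-e^{-w})\le e^{w/2}/w$ for $w>0$. Since
$(q;q)_df_d$ has nonnegative coefficients,
\begin{equation}\label{eq:damp}
 |f_d(e^{-t})|\le f_d(e^{-u})\prod_{j=1}^d\frac{1-e^{-ju}}{|1-e^{-jt}|}
 \qquad(u=\Rea t>0).
\end{equation}

For $q=e^{-t}$ and complex $s$, put
$(q^\theta;q)_s=(q^\theta;q)_\infty/(q^{\theta+s};q)_\infty$ and $z=st$. For
fixed $\theta>0$, the $q$-analogue of Stirling's formula reads
\[
 (q^\theta;q)_s=\frac{\sqrt{2\pi}}{\Gamma(\theta)}
 \Bigl(\frac{1-e^{-z}}t\Bigr)^{\theta-1/2}
 \exp\Bigl(\frac1t\int_0^z\log(1-e^{-w})\,dw\Bigr)
 \bigl(1+O(|t|+|s|^{-1})\bigr).
\]
It follows from Euler--Maclaurin summation along the half-line
$z+t\mathbb R_{\ge0}$. It is uniform for small $t$ and large $s$ with
$|\arg t|\le\pi/2-c$ and $|\arg s|\le\pi-c$, provided that the half-line stays
away from $2\pi i\mathbb Z\setminus\{0\}$. Using
$(-w;q)_d=(w^2;q^2)_d/(w;q)_d$, we obtain an interpolation $f_s$ of $f_d$ with
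\begin{equation}\label{eq:stirling}
 f_s(e^{-t})=g(z)\,t^\gamma\exp\Bigl(-\frac1t\int_0^zL(w)\,dw\Bigr)
 \bigl(1+O(|t|+|s|^{-1})\bigr).
\end{equation}
In type I,
\[
 L(z)=Az+\sum_{j=1}^\kappa\log(1-e^{-\alpha_jz}),\qquad
 \alpha_1=\alpha_2=A/2,\quad\alpha_3=A/4,
\]
and $g$ is a positive multiple of $e^{-Bz}$ times real powers of the
$1-e^{-\alpha_jz}$. In type II,
\[
 L(z)=Az+\log\tanh\frac z2,\qquad \gamma=\frac12,\qquad
 g(z)=\frac{W(e^{-z})e^{-Bz}}{\sqrt{4\pi(1-e^{-2z})}}.
\]
As $z\to0$, we have $g(z)\sim Cz^{-\gamma-\gamma_0}$ and
$e^{L(z)}\sim(\ell z)^\kappa$ for a constant $\ell>0$.

\begin{lemma}\label{lem:curve}
There is a curve $\Gamma=\{z_h=y_h+iv_h:h\in\mathbb R\}$ in $0\le v<\pi/A$
with $L(z_h)=\lambda$, such that $z_h\sim e^{\lambda/\kappa}/\ell$ as
$h\to-\infty$ and $z_h-\lambda/A\to0$ exponentially as $h\to\infty$.
\begin{enumerate}
\item[(i)] In type I, $y_h$ and $v_h$ are positive and increasing, $\arg z_h$
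is decreasing, and $\cos(\alpha_jv_h)\ge e^{-\alpha_jy_h}$ for $j\le\kappa$.
\item[(ii)] In type II, define $z_c<0$ by $A\sinh z_c=-1$, and put
$h_c=\Rea L(z_c)$. Then $e^{h_c}<0.091$, and $z_h\in[z_c,0)$ for $h\le h_c$.
For $h>h_c$ both $y_h$ and $v_h$ increase, and $z_h=i\pi/(2A)$ at
$h=h_1:=\log\tan(\pi/(4A))$.
\end{enumerate}
\end{lemma}
\begin{proof}
In type I, $L'=A+\sum\alpha_j/(e^{\alpha_jz}-1)$. On the half-strip $y>0$,
$0<v<\pi/A$ we have
\begin{equation}\label{eq:Lprime}
 \Rea L'>0,\qquad\Ima L'<0,\qquad\Ima(zL')>0 .
\end{equation}
The first inequality uses $\Rea(e^w-1)^{-1}>-1/2$. The third uses the partial
fraction expansion of $w\coth w$, whose imaginary part is positive in the
first quadrant. Since $\Ima L=0$ for $v=0$ and $\Ima L>\pi$ for $v=\pi/A$,
the set $\Ima L=\pi$ is a graph over $y>0$. On it $dz/dh=1/L'$, which gives
the monotonicity. Also $\Ima L\ge2\arg(e^{Az/2}-1)$, so $\Rea e^{Az/2}\ge1$
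on $\Gamma$. This is the last inequality of (i) for $j\le2$, and it forces
$v\to0$ as $y\to0$. For $j=3$ use $\cos(\theta/2)\ge\sqrt{\cos\theta}$.

In type II, $L'=A+1/\sinh z$. The curve consists of $[z_c,0)$ and the arc
$\sinh y=-\sin v\cot Av$, $0<v<\pi/A$. With $w=\cos v$, the right side is
$1/(2w)-w$ for $A=2$ and $2w/(4w^2-1)-w$ for $A=3$, so it increases with $v$.
As $L'$ vanishes on the curve only at $z_c$, the function $\Rea L$ is monotone
on both parts. Finally, $e^{h_c}=0.0901\ldots$ for $A=2$ and $0.060\ldots$ for
$A=3$.
\end{proof}

Define
\[
 \Phi(z)=\lambda z-\int_0^zL(w)\,dw,\qquad
 V=V(h)=\Phi(z_h)=\int_{-\infty}^hz_{h'}\,dh',\qquad \sqrt V=a+ib,
\]
with $a\ge0$ and $b>0$. For real $\eta$,
\begin{equation}\label{eq:parabola}
 \Rea\frac V{1+i\eta}=a^2-\frac{(a\eta-b)^2}{1+\eta^2}.
\end{equation}
If $y_h>0$, then $V/z_h^2=\int_0^1wL'(wz_h)\,dw$ has negative imaginary part.
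Since $(\sqrt V)'=z_h/(2\sqrt V)$, it follows that
\begin{equation}\label{eq:b-incr}
 \arg z_h>\arg\sqrt V\quad\text{and}\quad b'(h)>0\qquad(y_h>0).
\end{equation}
With $t_h=\sqrt{V/n}$, the main term and its \emph{phase} are
\begin{equation}\label{eq:G}
 \begin{aligned}
 G_n(h)&=\frac{g(z_h)\,t_h^\gamma}{\sqrt{2nL'(z_h)}}\,e^{2\sqrt{nV}},\\
 \Psi_n(h)&=2b\sqrt n+\arg g(z_h)+\frac\gamma2\arg V-\frac12\arg L'(z_h).
 \end{aligned}
\end{equation}
Here $\arg V$ and $-\arg L'$ lie in $[0,\pi]$, and $\arg g$ is continued from
the positive axis. In type II we exclude $h=h_c$.

We use two standard tools. The first is Lindel\"of's formula: for analytic
$k$,
\begin{equation}\label{eq:lindelof}
 \sum_{d=d_1}^{d_2}(-1)^dk(d)
 =\sum_\pm\int\frac{k(s)e^{\pm i\pi s}}{1-e^{\pm2\pi is}}\,ds,
\end{equation}
where the paths join $d_1-\frac12$ to $d_2+\frac12$ in $\pm\Ima s>0$. The
second is the saddle-point method for $\int e^{\Lambda S}k$, with $S$ and $k$
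analytic near a compact contour. If $\Rea S$ attains its maximum on the
contour only at a nondegenerate critical point, through which the contour
passes smoothly, then the usual Gaussian approximation holds as
$\Lambda\to\infty$. It holds uniformly under small analytic perturbations of
$S$. Thus, for parameters in a compact set, it is enough to find a suitable
contour for each parameter value separately. For example, the saddle $t_h$
contributes
\begin{equation}\label{eq:t-saddle}
 \frac{t_h^{1/2}}{2\sqrt{\pi n}}\,e^{2\sqrt{nV}}(1+o(1))
 \quad\text{to}\quad\frac1{2\pi i}\int e^{nt+V/t}\,dt .
\end{equation}

\section{Sign estimates near the origin and for families of type I}
\label{sec:central}

The first lemma applies to both types. It fixes the starting value of our
count of zeros.

\begin{lemma}\label{lem:origin}
The polynomials $n^{1-\gamma_0}\D_n(w/n^\kappa)$ converge locally uniformly to
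an entire function $\mathcal E(w)$ with only real, simple zeros. The limit
$\Psi_\infty(\rho)=\lim_n\Psi_n(\log\rho-\kappa\log n)$ exists and increases
continuously to infinity with $\rho$. If $j$ is a large integer and
$\Psi_\infty(\rho)=j\pi$, then $\mathcal E$ has $j$ zeros in $(-\rho,0]$ and
$(-1)^j\mathcal E(-\rho)>0$.
\end{lemma}
\begin{proof}
For $d\ge1$, the number $f(n,d)$ is nondecreasing in $n$, so
$f(n,d)\le(e/n)f_d(e^{-1/n})$. The pole of $f_d$ at $1$ has higher order than
its other poles. Hence \eqref{eq:small-t} and dominated convergence give the
limit
\[
 \mathcal E(w)=\sum_{d\ge0}\frac{C_dw^d}{\Gamma(\kappa d+\gamma_0)}.
\]
Up to a positive constant, a dilation, and a factor $w$ when $\gamma_0=0$,
this is a series ${}_0F_{2\kappa-1}$ with positive parameters. Its zeros are
real, by Laguerre's theorem that $1/\Gamma(d+\beta)$ is a multiplier sequence
for $\beta>0$~\cite[Chapter~VIII]{Levin}.

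To see that they are simple, write the hypergeometric series as
$k_\beta(w)=\sum e_dw^d/\Gamma(d+\beta)$. Then
$k_\beta=wk_{\beta+1}'+\beta k_{\beta+1}$, and $wk_{\beta+1}'/k_{\beta+1}$ has
positive derivative between its poles. So a multiple zero of $k_\beta$ is a
multiple zero of $k_{\beta+1}$, and hence of every $k_{\beta+j}$. This is
impossible, because $\Gamma(\beta+j)k_{\beta+j}\to e_0\ne0$.

The classical expansion~\cite[\S16.11(ii)]{DLMF} states that, uniformly for
$0\le\arg w\le\pi$ as $w\to\infty$,
\[
 \mathcal E(w)=\mathcal E_0(w)(1+o(1))+\mathcal E_0(we^{-2\pi i}),\qquad
 \mathcal E_0(w)=Cw^\theta\exp\bigl(2\sqrt{\kappa/\ell}\,w^{1/(2\kappa)}\bigr).
\]
Since $C_d\sim Cd^{-\gamma-\gamma_0}(e/(\ell d))^{\kappa d}$, Stirling's
formula on the positive axis gives $\theta=(1-\gamma-2\gamma_0)/(2\kappa)$.
Inserting $V\sim\kappa z_h\sim\kappa e^{\lambda/\kappa}/\ell$ in \eqref{eq:G}
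gives $\Psi_\infty(\rho)=\arg\mathcal E_0(\rho e^{i\pi})$. Suppose that this
equals $j\pi$. On the upper half of $|w|=\rho$, the quotient
$\mathcal E_0(we^{-2\pi i})/\mathcal E_0(w)$ then has modulus at most $1$, and
has argument $o(1)$ wherever its modulus exceeds $1/2$. So
$\Rea(\mathcal E/\mathcal E_0)>0$ there, and the argument principle completes
the proof.
\end{proof}

For the rest of this section the family has type I. We use the Poisson kernel
\[
 P(z)=\frac{1-e^{-2y}}{|1-e^{-z}|^2}=\frac{\sinh y}{\cosh y-\cos v},
\]
in terms of which
\[
 \Rea L(z)=L_0(y)-\frac12\sum_j\log P(\alpha_jz),\qquad
 L_0(y)=Ay+\frac12\sum_j\log(1-e^{-2\alpha_jy}).
\]
Let $z^*=z^*(y)$ be the point of $\Gamma$ with real part $y$, and put
$\mathfrak h(y)=\Rea L(z^*)$. Lemma~\ref{lem:curve}(i) says that
$P(\alpha_jz^*)\ge1$. Therefore
\begin{equation}\label{eq:ReV}
 \int_0^y(h-L_0)\le\int_0^y(h-\mathfrak h)=\Rea\Phi(z^*)
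 \le\Rea V=a^2-b^2 .
\end{equation}

\begin{lemma}\label{lem:paths}
Let $h,\eta\in\mathbb R$ and $U(z)=\Rea\bigl(\Phi(z)/(1+i\eta)\bigr)$. There is
a path from $0$ to $\infty$ in the right half-plane, on or above the ray
$\mathcal R=(1+i\eta)\mathbb R_{\ge0}$, on which $U\le a^2$. Equality holds
only when $\eta=b/a$ and $z=z_h$; the path then follows $\Gamma$ near $z_h$,
strictly above $\mathcal R$.

In case \textup{(d)}, define $\tilde\Phi$ and $\tilde U$ by replacing $L$ with
$\tilde L=L+\log\coth z$. Then there is such a path on which $\tilde U<a^2$.
\end{lemma}
\begin{proof}
Along $\Gamma$ we have $d\Phi=(h-h')\,dz_{h'}$. So $\Rea\Phi$ and $\Ima\Phi$
both increase up to $z_h$ and decrease afterwards.

For $\eta\le0$, follow $\Gamma$ to $z_h$ and then move horizontally to the
right. By \eqref{eq:Lprime}, $\Rea\Phi$ decreases and $\Ima\Phi$ increases on
the horizontal part. Thus $\Rea\Phi\le\Rea V$ and $\Ima\Phi\ge0$ throughout,
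and $U\le\Rea V<a^2$.

For $\eta>0$, follow $\Gamma$ until it meets $\mathcal R$, at
$z'=z_{h'}=y'+iv'$, and then follow $\mathcal R$. If $\mathcal R$ lies above
$\Gamma$ from the start, take $z'=0$ and $h'=-\infty$. On $\Gamma$ the claim
follows from \eqref{eq:parabola} and \eqref{eq:b-incr}. On $\mathcal R$ we
claim that
\begin{equation}\label{eq:pairing}
 \int_{y'}^y\log P(\alpha_jz)\,dy\le\int_{y'}^y\log P(\alpha_jz^*)\,dy .
\end{equation}
While $\alpha_jv\le\pi/2$ this holds pointwise, since $\mathcal R$ is above
$\Gamma$. The rest of the left integral is nonpositive. Indeed, $P\le1$ where
the cosine is nonpositive. A point where the cosine equals $\theta>0$ can be
paired with the point half a period earlier. Since
$\sinh y/(\cosh y+\theta)$ increases with $y$, the product of the two values
of $P$ is at most $\sinh^2(\alpha_jy)/(\cosh^2(\alpha_jy)-\theta^2)\le1$. This
proves \eqref{eq:pairing}, and therefore
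\begin{equation}\label{eq:ray}
 U(z)\le U(z')+\int_{y'}^y(h-\mathfrak h)\qquad(z\in\mathcal R,\ y\ge y').
\end{equation}
If $h'\ge h$, the right side is at most $U(z')<a^2$. If $h'<h$, it is at most
$U(z')-\Rea\Phi(z')+\Rea V$. Now $\Phi(z')=V(h')+(h-h')z'$ and
$z'/(1+i\eta)=y'$, so
\[
 U(z')-\Rea\Phi(z')=\Rea\frac{V(h')}{1+i\eta}-\Rea V(h')\le b(h')^2<b(h)^2 .
\]
Hence the right side of \eqref{eq:ray} is again less than $a^2$.

In case (d), $\tilde\Phi=\Phi-J$ with $J(z)=z\int_0^1\log\coth(wz)\,dw$, and
$\log\coth$ maps the half-strip $y>0$, $0<v<\pi/8$ into the fourth quadrant.
Hence $\Rea J>0$ on $\Gamma$. If $\eta>0$, then also $\tilde U<U$ on the part
of $\Gamma$ above $\mathcal R$.

For $\eta\le0$, follow $\Gamma$ until $\Rea\tilde L$ first equals $h$, and then
move horizontally. On this path $\Ima\tilde L<\pi$, and
$\tilde L'=8+8/(e^{4z}-1)-2/(e^{2z}+1)$ has positive real part. As before,
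$\Rea\tilde\Phi\le\Rea V$ and $\Ima\tilde\Phi\ge0$.

For $\eta>0$, keep the previous path. Apply \eqref{eq:pairing} for $j=1,2$,
and use $P(2z)\ge P(2z^*)$ on $\mathcal R$ for $y\le y'$. This shows that, on
$\mathcal R$, $\tilde U$ exceeds the right side of \eqref{eq:ray} by at most
\[
 \frac12\int_0^y\log\frac{P(2z+i\pi)}{P(2z^*)}\,dy .
\]
The integrand is nonpositive unless $2v\in(3\pi/4,5\pi/4)$ modulo $2\pi$. Pair
such a point with the point where $2v$ is smaller by $3\pi/4$. The product of
the two numerators is at most $\coth y\tanh2y=1+1/\cosh2y$. Since
$\cos4v\ge e^{-4y}$ on $\Gamma$, each denominator is at least
\[
 1+(e^{2y}\cosh2y)^{-1/2}\ge1+\frac1{\sqrt2\cosh2y}.
\]
So the integral is nonpositive.
\end{proof}

\begin{proposition}\label{prop:typeI}
Fix $H$. Uniformly for $h\le H$, as $\Lambda=\sqrt{n|V|}\to\infty$,
\[
 \D_n(x)=2\Rea G_n+o(|G_n|).
\]
In case \textup{(a)} we also have, uniformly for $1\le\nu\le3\sqrt n$,
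\begin{align*}
 xD_n'(x)&=2\Rea(z_hG_n/t_h)+o(|z_hG_n/t_h|),\\
 D_{n+\nu}(x)-D_n(x)&=2\Rea\bigl((e^{\nu t_h}-1)G_n\bigr)+o(\nu|t_hG_n|).
\end{align*}
\end{proposition}
\begin{proof}
Put $u=a/\sqrt n$ and $t=u(1+i\eta)$, and start from
\begin{equation}\label{eq:cauchy}
 \D_n(x)=\frac1{2\pi i}\int_{u-i\pi}^{u+i\pi}e^{nt}F(x,e^{-t})\,dt .
\end{equation}
For $h\le H$ we have $|z_h|\asymp|V|\asymp a^2\asymp b^2\asymp e^{h/\kappa}$.
Hence $|z_h|/u\asymp\Lambda$ and
$|G_n|=u^{1-\gamma_0}\Lambda^{O(1)}e^{2a\sqrt n}$. For any fixed $d_1$, the
terms of $\D_n$ with $d<d_1$ are $O(u^{1-\gamma_0}\Lambda^{O(1)})$. We take
$d_1$ large and delete these terms from $F$. Let $T$ be a large constant.

\medskip\noindent\textbf{The range $|\eta|\ge T$ for $h\le-H'$.}
Put $\theta=\max(1/|\eta|,du)$. The $j$th factor in \eqref{eq:damp} is at most
$\min(1,Cju/\|j\Ima t\|)$. If $d|\Ima t|>1$, then $\|j\Ima t\|\ge c$ for a
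positive proportion of the $j\le d$. So in all cases
\[
 |f_d(e^{-t})|X^d\le u^{-\gamma_0}(C\Lambda/d)^{\kappa d}\min(1,C\theta)^{cd}.
\]
Set aside the factor $\min(1,C\theta)^3$, whose integral against
$(1+|\eta|)\,|dt|$ is $O(d^3u)$. The terms with $d>C'\Lambda$ decay
geometrically. For the others, $\theta\le\max(1/T,Ca^2)$ is as small as we
wish once $T$ and $H'$ are large. The contribution is therefore
$O(u^{1-\gamma_0}e^{3a\sqrt n/2})$.

\medskip\noindent\textbf{The range $|\eta|\ge T$ for $-H'\le h\le H$.}
Given $\eps>0$, we claim that for large $T$ and small $u$,
\begin{equation}\label{eq:minor}
 \sum_{0\le j<d}\log P(w+jt)\le\eps/u
 \qquad(\Rea w\asymp u,\ \|\Ima t\|\ge Tu,\ d\ge1).
\end{equation}
Expand $\log P(z)=\log(1-e^{-2y})+2\sum_{k\ge1}\Rea e^{-kz}/k$. The terms with
$k>k_0$ contribute $O(1/(k_0u))$. Each $k\le k_0$ with $\|k\Ima t\|\ge Tu$
contributes a geometric sum of size $O(1/(Tu))$. The remaining $k\le k_0$ are
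multiples of a single integer that is at least $2$, so for each $j$ they
contribute at most $-\log(1-e^{-2y})$. This proves \eqref{eq:minor}.

Apply \eqref{eq:minor} to each product in the denominator of $f_d$ and use
\eqref{eq:ReV}. We get $|F|\le\exp((a^2-b^2+C\eps)/u)$, which is negligible.
In case (d) the products have base $q^2$, so this argument omits an arc of
length $O(Tu)$ about $q=-1$.

\medskip\noindent\textbf{The range $|\eta|\le T$.}
By \eqref{eq:small-t} we may discard the terms with
$d>d_2=\lfloor C'\Lambda\rfloor$. Apply \eqref{eq:lindelof} to the others.
Complex conjugation exchanges the two signs, so it suffices to treat the upper
path and take twice the real part. By \eqref{eq:stirling}, on $\Ima s\ge1$ the
integrand is $O(u^{-\gamma_0}\Lambda^{O(1)}e^{U(z)/u})$, where $z=st$.

Use the path of Lemma~\ref{lem:paths}, displaced by $O(1)$ in $s$ to avoid the
poles, and close it by a circular arc at $|s|=d_2+\frac12$. On this arc $U<0$
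if $C'$ is large. The construction is uniform on $[-\infty,H]\times[-T,T]$ by
compactness. Indeed, put $z=|z_h|w$. As $h\to-\infty$, $\Phi/|z_h|$ tends to
$\kappa w(1+i\pi/\kappa-\log w)$ and $\Gamma$ tends to the ray
$\arg w=\pi/\kappa$. The limiting paths satisfy the conclusion of
Lemma~\ref{lem:paths}, with the same strictness, and $U\to-\infty$ between
them and $\mathcal R$.

Thus only a neighbourhood of $(z,t)=(z_h,t_h)$ matters. There the $s$-integral
is
\[
 g(z_h)\,t^{\gamma-1/2}\sqrt{2\pi/L'(z_h)}\,e^{V/t}(1+o(1)),
\]
and \eqref{eq:t-saddle} gives $G_n(1+o(1))$. In case (d), $\pm f_d(-e^{-t})$
satisfies a formula like \eqref{eq:stirling} with $\tilde L$ in place of $L$.
By the second part of Lemma~\ref{lem:paths}, the arc about $q=-1$ is
negligible.

For the last two formulas, insert the factor $s$ or the factor
$e^{\nu t}-1=O(\nu u(1+|\eta|))$. The bounds above allow for both. For
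$d<d_1$, use $p(n+\nu,d)-p(n,d)=O(\nu n^{2d-2})$.
\end{proof}

\section{Sign estimates for families of type II}\label{sec:waves}

In this section the family has type II. For $|w|<1$, put
\[
 \chi(w)=2\sum_{j\text{ odd}}\frac{w^j}{j^2},\qquad
 Z(w)=w\chi'(w)=\log\frac{1+w}{1-w}.
\]
The $q$-binomial theorem gives the identity of power series in $w$
\begin{equation}\label{eq:qbinom}
 \sum_{d\ge0}\frac{(-1;q)_d}{(q;q)_d}w^d
 =\exp\sum_{j\text{ odd}}\frac{2w^j}{j(1-q^j)} .
\end{equation}
In particular, the poles of $f_d$ are roots of unity of odd order.

Let $\zeta$ be such a root, of order $k$, and put $q=\zeta e^{-t/k^2}$. Define
\begin{equation}\label{eq:rho}
 \sum_d\rho_dw^d=\exp\sum_{j\text{ odd}}\frac{2w^j}j
 \Bigl(\frac1{1-q^j}-\frac{k^2\,\mathbf 1_{k\mid j}}{jt}\Bigr).
\end{equation}
With $W(w)=\sum W_lw^l$ and $w_l=we^{-(B+l)t/k^2}$, define
\[
 R_\zeta(w,t)=\frac12\sum_lW_l\,e^{(\chi(w_l^k)-\chi(w^k))/t}
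 \sum_d\zeta^{Q(d)+ld}\rho_dw_l^d .
\]
Since $\zeta^{Q(d)+ld}$ has period $k$ in $d$, \eqref{eq:qbinom} gives
\begin{equation}\label{eq:fd-R}
 f_d(q)=e^{-Atd^2/(2k^2)}\,[w^d]\,e^{\chi(w^k)/t}R_\zeta(w,t).
\end{equation}
For fixed $\zeta$, as $t\to0$ with $|\arg t|\le\pi/2-c$, the function
$R_\zeta(w,t)$ has a locally uniform limit $R_\zeta(w,0)$, and
$R_1(w,0)=\frac12W(e^{-Z})e^{(1/2-B)Z}$. We insert the Gaussian integral
\begin{equation}\label{eq:gauss}
 e^{-Atd^2/(2k^2)}=\frac1{i\sqrt{2\pi At}}\int e^{\xi^2/(2At)+d\xi/k}\,d\xi
\end{equation}
and put $\Theta_h(\xi)=\xi^2/(2A)+\chi(-e^{h+\xi})$. For $\Rea t>0$ this yields
\begin{equation}\label{eq:F-xi}
 F(x,q)=\frac1{i\sqrt{2\pi At}}\int_{-i\infty}^{i\infty}
 e^{\Theta_{kh}(\xi)/t}R_\zeta(xe^{\xi/k},t)\,d\xi
 \qquad(\Rea\xi<-kh).
\end{equation}
The point $\xi_h=-Az_h$ is critical for $\Theta_h$. There $Z=z_h$,
$\Theta_h=V$, and $A\Theta_h''=1+A\sinh z_h$. Formula \eqref{eq:G} becomes
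\begin{equation}\label{eq:G-II}
 G_n=\frac{R_1(xe^{\xi_h},0)}{\sqrt{1+A\sinh z_h}}\cdot
 \frac{t_h^{1/2}}{2\sqrt{\pi n}}\,e^{2\sqrt{nV}} .
\end{equation}

\begin{lemma}\label{lem:Z}
For each $h$ there is a path $\mathcal Z_h$ in $\Rea\xi<-h$ that passes through
$\xi_h$, is vertical outside a compact set, and has the following properties.
\begin{enumerate}
\item[(i)] On $\mathcal Z_h$ we have
$\Rea\bigl(\Theta_h/(1+i\eta)\bigr)\le a^2$ for all $\eta\ge0$. If $h>h_c$,
equality holds only for $\xi=\xi_h$ and $\eta=b/a$.
\item[(ii)] If $h\le h_c$, then on $\mathcal Z_h$
\[
 \Rea\xi<1,\qquad\Rea\Theta_h\le-X/6,\qquad
 |\Theta_h-V|\le-C_h(1+|\xi|)\Ima\Theta_h .
\]
The lower end of the path lies in $\Rea\xi>0$, and the upper end in
$\Rea\xi<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Theta=\Theta_h$. On the line $\xi=-Ay_h-i\varphi$, the argument of
$\chi$ is $-Ye^{-i\varphi}$, where $Y=|\tanh(z_h/2)|<1$. Write
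$Z=\mathsf y+i\mathsf v$ there. The function $\mathsf y$ is even and increases
on $[0,\pi]$. The function $\mathsf v=\arctan(2Y\sin\varphi/(1-Y^2))$ is
strictly concave on $[0,\pi]$. Both change sign under
$\varphi\mapsto\varphi+\pi$, and
\[
 \frac{d\Theta}{d\varphi}=(\mathsf v-\varphi/A)+i(y_h-\mathsf y).
\]
This vanishes at $\varphi_0=Av_h$. If $\varphi_0=0$, then
$\mathsf v'(0)=|\sinh z_h|\le1/A$. It follows that $\Rea\Theta\le\Rea V$, with
equality only at $\pm\varphi_0$. The function $\Ima\Theta$ decreases on
$[\varphi_0,2\pi-\varphi_0]$, increases on the rest of the period, and gains
$2\pi y_h$ per period. Hence $\Ima\Theta\le\Ima V$ for $\varphi\ge0$ if
$y_h\le0$, and for $\varphi\le\pi$ if $y_h>0$. In these ranges (i) follows from
\eqref{eq:parabola}.

\medskip\noindent\textbf{Case 1: $y_h>0$.}
Take the whole line. It remains to treat $\varphi>\pi$. We have
\begin{equation}\label{eq:split}
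 \Rea\frac\Theta{1+i\eta}
 =\frac A2\Bigl(y_h^2-\frac{(\varphi/A-\eta y_h)^2}{1+\eta^2}\Bigr)
 +\Rea\frac\chi{1+i\eta}.
\end{equation}
The last term has its maximum $\omega(\eta)$ at the point
$\varphi_\eta\in(\pi/2,\pi]$ where $\mathsf v=\eta\mathsf y$. If
$\eta\le v_h/y_h$, then $\varphi_\eta\ge\varphi_0\ge A\eta y_h$. So for
$\varphi>\pi$ the expression \eqref{eq:split} is smaller than its value at
$\varphi_\eta$.

Next, $\omega'(\eta)=\Ima(\chi/(1+i\eta)^2)$, evaluated at $\varphi_\eta$. This
is negative for $\eta>0$, because $\chi/Z^2=\int_0^1w\,dw/\sinh(wZ)$. Hence for
$\eta>v_h/y_h$, the expression \eqref{eq:split} is less than
\[
 Ay_h^2/2+\omega(v_h/y_h)=\Rea\frac V{1+iv_h/y_h}\le a^2 .
\]

\medskip\noindent\textbf{Case 2: $y_h\le0$.}
Now $h\le h_1$, so $AX<1$. Follow the line up to the real axis, go left to
$-AX$, and then go up. We have $\Theta'(0)<0$, and $\Theta$ has no real
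critical point to the left of $-Ay_h$. So on the horizontal part
\[
 \Theta\le\Theta(-AX)\le AX^2/2-2Xe^{-AX}<-X/5 .
\]
On the last part write $\xi=-AX+i\psi$ and $Y'=Xe^{-AX}\le1/(eA)$. Here
$\Rea\Theta$ decreases, since $2Y'/(1-Y'^2)<1/A$. Also
$\Ima\Theta=-X\psi-\Ima\chi(Y'e^{i\psi})<0$, because $\Ima\chi\ge0$ for
$\psi\le\pi$ and $\chi(Y')<\pi X$. This proves (i).

Let $h\le h_c$, so that $0<\xi_h\le-Az_c<1$. Near $\xi_h$, the difference
$\Theta-V$ is asymptotic to $c(\xi-\xi_h)^2$ if $h<h_c$, and to
$-c(\xi-\xi_h)^3$ if $h=h_c$. Tilt the horizontal part slightly into the upper
half-plane, and let the lower part leave $\xi_h$ in the direction
$e^{-5\pi i/12}$ for a short distance. Then $\Ima\Theta<0$ except at $\xi_h$,
and $|\Theta-V|\le-C\Ima\Theta$ near $\xi_h$. At both ends
$-\Ima\Theta\asymp|\xi|$ and $\Theta=O(|\xi|^2)$. This gives (ii), and (i)
persists. When $h<h_c$, the two parts lie in opposite valleys of the saddle,
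so the corner does not affect the saddle-point method.
\end{proof}

\begin{proposition}\label{prop:mid}
Uniformly on compact subsets of $(h_c,\infty)$, we have
$\D_n(x)=2\Rea G_n+o(|G_n|)$.
\end{proposition}
\begin{proof}
We first show that $a$ increases for $h>h_c$, and that
\begin{equation}\label{eq:a-lower}
 a(h)^2>\frac{h^2}{2A}+\frac{\pi^2}{36}\qquad(h\ge0).
\end{equation}
We have $a'=\Rea(z_h/(2\sqrt V))$, which is clearly positive if $y_h\ge0$.
While $y_h<0$, $\arg z_h$ is nonincreasing, so $\arg V\ge\arg z_h$ and again
$a'>0$. For $h\ge0$ we have $(a^2)'=y_h+(b^2)'\ge h/A$, so it suffices to
check \eqref{eq:a-lower} at $h=0$. Now
$V(h_1)=-\pi^2/(8A)+\chi(ie^{h_1})$, and $y_h+v_h\ge\pi/(2A)$ for $h\ge h_1$.
By \eqref{eq:parabola} with $\eta=1$,
\[
 2a(0)^2\ge-\frac{\pi^2}{8A}+\Ima\chi(ie^{h_1})+\frac{\pi|h_1|}{2A}.
\]
The right side exceeds $-0.62+0.81+0.69$ for $A=2$ and $-0.42+0.53+0.68$ for
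$A=3$. Both exceed $\pi^2/18$.

Use \eqref{eq:cauchy} with $u=a/\sqrt n$. Around each root of unity of odd
order $k\le k_0$, mark an arc of radius $Tu$. On the arc about $1$, equations
\eqref{eq:F-xi} and \eqref{eq:G-II} and Lemma~\ref{lem:Z}(i) show that the half
$\Ima t\ge0$ contributes $G_n(1+o(1))$. The other half contributes the
conjugate. It remains to show that $|F|\le e^{(a^2-c)/u}$ elsewhere.

Take $|w|=e^{-u}$ in \eqref{eq:qbinom}. The $j$th term of the exponent is at
most $2/(j^2u)$. For $j\le k_0$ it is $O(1/(Tu))$, unless $q$ lies on a marked
arc with $k\mid j$. Hence, for large $k_0$ and $T$,
\[
 u\log|F|\le\frac{\max(h,0)^2}{2A}+\eps+
 \begin{cases}0&\text{off the marked arcs},\\
 \pi^2/(4k^2)&\text{on an arc of order }k.\end{cases}
\]
By \eqref{eq:a-lower} this suffices, except on the arcs with $k\ge3$ when
$h<0$. There \eqref{eq:F-xi} and Lemma~\ref{lem:Z}(i), with the conjugate path
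for $\Ima t<0$, give $u\log|F|\le a(kh)^2/k^2+o(1)\le a(h)^2/9+o(1)$.
\end{proof}

For $h\le h_c$ we have $a=0$, and no root of unity is exponentially dominant.
We therefore estimate their contributions separately, in the manner of
Sylvester's decomposition of a partition function into waves.

\begin{proposition}\label{prop:waves}
Let $\eps>0$ be sufficiently small, and let $n$ be large in terms of $\eps$.
\begin{enumerate}
\item[(i)] If $h\le h_c-\eps$ and $nX$ is sufficiently large, then
$|\D_n(x)-2\Rea G_n|<0.95\cdot2|G_n|$.
\item[(ii)] For $|h-h_c|\le\eps$ we have
$\D_n(x)=2\Rea G_n^*+O(\eps^{1/4}|G_n^*|)$, where $G_n^*$ is continuous and
nonzero. It has a continuous argument that equals $\Psi_n+O(\eps^{1/2})$ at
both points $h_c\pm\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $X\le0.091$. We choose constants in the following order:
$K$ large, $\delta$ small, $\eps_0$ small, $T$ large, and $\eps$ small. Replace
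$F$ by the rational function $F^\flat=\sum_{d\le K\sqrt n}f_d(q)x^d$, which has
the same coefficient of $q^n$. In the exponents of \eqref{eq:qbinom} and
\eqref{eq:rho} keep only $j\le K\sqrt n$; then \eqref{eq:fd-R} still holds for
$d\le K\sqrt n$. Call a root of odd order $k$ \emph{major} if $X^k\ge\eps_0$,
and \emph{minor} otherwise. Write $V_k=V(kh)$ and $b_k=b(kh)$.

\medskip\noindent\textbf{The contour.}
At a major root put $t=k\tau/\sqrt n$, and suppose first that $kh\le h_c$. Let
$\mathcal P$ start on the positive axis, follow the circle $|\tau|=X^{k/2}/3$
counterclockwise, and then follow the curve
\[
 \arg\tau=\pi/2+T^{-3/2}\tanh(|\tau|-b_k)
\]
until $|\tau|=T$. Its endpoint has $\Rea\tau\sim-T^{-1/2}$. We use the same
$\mathcal P$, $T$, and $\mathcal Z_{kh}$ for all nearby $h$. By compactness,
finitely many choices suffice, and they also cover $h_c<h\le h_c+\eps$.

Expand the Cauchy contour to $|q|=e^{\delta/\sqrt n}$, indenting it at each
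major root along $\mathcal P$, its conjugate, and two radial segments. This
produces residues at some of the minor roots. If $\delta$ is small in terms of
$K$, then on the circle and on the radial segments
\[
 |q^{-n}F^\flat|\le C|q|^{-n}\exp\sum_{j\le K\sqrt n,\ j\text{ odd}}
 \frac{2X^{j/2}}{j|1-q^j|}.
\]
On the circle, the terms with $X^j<\eps_0$ sum to $O(\sqrt{\eps_0n}/\delta)$,
and the others to $O(\sqrt n/T)$. On a radial segment the whole sum is
$O(\sqrt n/T)$, while $|q|^{-n}\le e^{-c\sqrt{n/T}}$. So these parts are
exponentially small in $\sqrt n$.

\medskip\noindent\textbf{Minor roots.}
Here $-V_k\asymp X^k$. Put $\omega=\sqrt{n|V_k|}/k$, and compute the residue on
the closed curve
\[
 t=k\sqrt{|V_k|/n}\,e^{i\beta-\frac12\cos\beta},\qquad\text{on which}\quad
 \Rea(nt/k^2+V_k/t)\le-\omega\cos^2\beta .
\]
On and inside it, $j|t|/k=O(\sqrt{\eps_0})$ for $j\le K\sqrt n$, so it encloses
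no other pole. The parentheses in \eqref{eq:rho} are bounded if $k=1$. For
$k\ge3$ they have modulus at most $k/4$, since $2\sin(\pi/k)>5/k$. Thus
\begin{equation}\label{eq:rho-bound}
 \sum_d|\rho_d|Y^d\le\exp\bigl(\tfrac k2\artanh Y\bigr)\qquad(k\ge3,\ 0\le Y<1),
\end{equation}
and for all $k$ we have $R_\zeta(w,t)=O(e^{k/19})$ on $|w|\le Xe^{3/k}$.

Take \eqref{eq:gauss} along the line $\xi_{kh}+i\sqrt t\,\mathbb R$. For
$d\le K\sqrt n$, restricting it to $|\xi-\xi_{kh}|\le1$ changes it by
$O(e^{-c/|t|})$. On that segment, Cauchy's estimate shows that adding the terms
with $d>K\sqrt n$ costs $O(e^{k/19-K\sqrt n/k+CX^k/|t|})$. Hence $F^\flat$
equals the integral \eqref{eq:F-xi} over the segment, up to
$O(e^{k/19-\sqrt n/k})$. As $\Theta_{kh}''=1/A+O(\eps_0)$ there, that integral
is $O(e^{k/19}|e^{V_k/t}|)$. Since $\omega=O(\sqrt{\eps_0n}/k)$, the residue is
\[
 O\bigl(e^{k/19}k^{-2}|t|\,\omega^{-1/2}\bigr)
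 =O\bigl(e^{k/19}k^{-1/2}X^{k/4}n^{-3/4}\bigr),
\]
with a constant independent of $\eps_0$. For $k\ge3$ we have
$X^{(k-1)/4}\le\eps_0^{1/12}10^{-k/12}$. So the minor roots other than $1$
contribute $O(\eps_0^{1/12}X^{1/4}n^{-3/4})$ in total. If $1$ is minor, the
saddle-point method on the same contours shows that it contributes
$2\Rea G_n+o(|G_n|)$ as $nX\to\infty$.

\medskip\noindent\textbf{Major roots.}
The poles of $F^\flat$ are at least $c/n$ apart. After translating $\mathcal P$
by $O(1/n)$ in $t$, we may assume that it stays at distance $n^{-2}$ from them.
Then the terms of \eqref{eq:rho} with $j>c\sqrt n$ are exponentially small on
$\mathcal P$. Without them, $R_\zeta$ is analytic on $|\tau|\le2T$ and tends to
$R_\zeta(w,0)$.

Cut $\mathcal Z_{kh}$ at $|\Ima\xi|=T^{5/4}$. We claim that on $\mathcal P$ we
may replace $F^\flat$ by the integral \eqref{eq:F-xi} over the cut path, with
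an exponentially small error in $q^{-n}F^\flat$. We first bound the exponent.
With $\beta=\arg\tau$ and $\Theta=\Theta_{kh}$,
\[
 |\tau|\Rea(\tau+\Theta/\tau)
 =(|\tau|^2+\Rea\Theta)\cos\beta+\Ima\Theta\sin\beta .
\]
By Lemma~\ref{lem:Z}(ii), this is negative on the circular part of
$\mathcal P$. On the other part $|\cos\beta|\le T^{-3/2}$, so it is at most
$(|\tau|^2-b_k^2)\cos\beta+\frac12\Ima\Theta$. This is negative except at the
saddle $(\xi_{kh},ib_k)$.

To obtain \eqref{eq:gauss}, prolong the cut path by half-lines in the
directions $\pm e^{-3\pi i/8}$. On them
$\Rea(\xi^2/\tau)\le-cT^{1/4}|\Rea\xi|$ and $|\Rea\xi|\ge c$. So they are
negligible for all $d\le K\sqrt n$ when $T$ is large. On the cut path
$|xe^{\xi/k}|\le Xe^{1/k}$, and $X^k/|\tau|$ is bounded by an absolute
constant. Cauchy's estimate on $|w|=Xe^{2/k}$ therefore bounds the cost of
adding the terms with $d>K\sqrt n$ by $O(e^{(C-K)\sqrt n/k})$, with $C$
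absolute. Taking $K>C$ proves the claim.

If $kh<h_c$, the saddle is nondegenerate. Thus for $h\le h_c-\eps$ the root $1$
again contributes $2\Rea G_n+o(|G_n|)$. A major root of order $k\ge3$
contributes at most
\begin{equation}\label{eq:wave}
 \frac{(|R_\zeta(xe^{\xi_{kh}/k},0)|+o(1))\,|V_k|^{1/4}}
      {\sqrt{\pi k}\,n^{3/4}\sqrt{1+A\sinh z_{kh}}}
\end{equation}
in modulus.

\medskip\noindent\textbf{Proof of (i).}
For $h<h_c$ we have $z_h<0$. Hence $W(e^{-z_h})\ge W(1)$ and
$1+A\sinh z_h\le e^{Az_h}$. Also $A/2+B\ge1$ and $V\le\Theta_h(0)\le-2X$. By
\eqref{eq:G-II},
\[
 2|G_n|\ge\mathfrak g:=\frac{W(1)(2X)^{1/4}}{2\sqrt\pi\,n^{3/4}}.
\]
For $k\ge3$ we have $X^k<0.00076$, whence $|z_{kh}|<0.0016$ and
$|V_k|<2.1X^k$. Using \eqref{eq:rho-bound} at $t=0$, we bound \eqref{eq:wave}
by $1.03\,\mathfrak g\,k^{-1/2}X^{(k-1)/4}e^{0.046k}$. There are at most $2j$
roots of order $2j+1$, and $\sqrt{0.091}\,e^{0.092}<1/3$. So the major roots
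other than $1$ contribute at most
\[
 1.03\,\mathfrak g\,\frac{2e^{0.046}}{\sqrt3}\sum_{j\ge1}\frac j{3^j}
 <0.94\,\mathfrak g .
\]
For small $\eps_0$ this proves (i).

\medskip\noindent\textbf{Proof of (ii).}
The roots other than $1$ contribute $O(n^{-3/4})$. At the root $1$, only a
neighbourhood of the saddle for $h=h_c$ matters. Integrating first in $t$ shows
that $\mathcal P$ contributes
\[
 \frac1{2\pi i\sqrt{2An}}\int\bigl(R_1(xe^\xi,0)+o(1)\bigr)
 e^{2i\sqrt{-n\Theta_h(\xi)}}\,d\xi ,
\]
where the $o(1)$ is analytic in $\xi$. By Chester, Friedman, and
Ursell~\cite{CFU}, an increasing real-analytic substitution gives
$2\sqrt{-\Theta_h}=\theta(h)+w^3/3+\nu(h)w$, with $\nu(h)\sim c(h-h_c)$. The
path runs from the valley $\arg w=-\pi/2$ to the valley $\arg w=5\pi/6$.
Between these valleys,
\[
 \frac1i\int e^{i(w^3/3+\rho w)}\,dw=\pi\mathcal I(\rho),\qquad
 \mathcal I=\Bi+i\Ai .
\]
For real $\rho$ we have $|\mathcal I|\ge c(1+|\rho|)^{-1/4}$ and
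$|\mathcal I'|\le C(1+|\rho|)^{1/2}|\mathcal I|$. The continuous argument of
$\mathcal I$ that tends to $0$ at $+\infty$ equals
$\frac23|\rho|^{3/2}+\frac\pi4+o(1)$ at $-\infty$~\cite[\S\S9.7--9.8]{DLMF}.
The expansion of~\cite{CFU} now gives $G_n^*(1+O(\eps^{1/2}))$ for the
contribution of $\mathcal P$, where
\[
 G_n^*=Cn^{-2/3}e^{i\theta(h)\sqrt n}\,\mathcal I(n^{1/3}\nu(h)),\qquad
 |G_n^*|\ge c\,\eps^{-1/4}n^{-3/4}.
\]
At $h_c-\eps$ we have $2b=\theta+\frac23|\nu|^{3/2}$ and
$\Psi_n=2b\sqrt n+\pi/4$. At $h_c+\eps$ we have $2b=\theta$ and
$\Psi_n=2b\sqrt n+O(\eps^{1/2})$. This proves (ii).
\end{proof}

\section{Outer estimates and completion of the proofs}\label{sec:outer}

We now allow both types. Put
\[
 C_*=\int_0^\infty(Az-L(z))\,dz>0,\qquad M(s)=n-Q(s),\qquad
 E(s)=2\sqrt{C_*M(s)} .
\]
The function $E$ is concave. Comparison with the infinite products gives
$e^{uQ(d)}f_d(e^{-u})\le Cu^{-C}e^{C_*/u}$ for $0<u\le1$, and hence
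\begin{equation}\label{eq:upper}
 f(n,d)\le n^Ce^{E(d)}\qquad(0\le d\le m).
\end{equation}

\begin{lemma}\label{lem:interp}
On a region $|\arg M|,|\arg s|<c$, $|M|>C$, $|s|>C|M|^{1/2}$, there is an
analytic function $\mathcal L(M,s)$, real for real arguments, such that
\[
 \mathcal L(M,s)=2\sqrt{C_*M}\bigl(1+O(e^{-c|s|/|M|^{1/2}})\bigr)+O(\log|M|).
\]
At integer points, $\log f(Q(d)+M,d)=\mathcal L(M,d)+O(e^{-c\sqrt M})$.
\end{lemma}
\begin{proof}
Let $e^{\mathcal L}=(2\pi i)^{-1}\int e^{(M+Q(s))t}f_s(e^{-t})\,dt$, taken over
$t=\tau\sqrt{C_*/M}$ with $\tau\in[1-i,1+i]$. By \eqref{eq:stirling}, the
exponent is $\sqrt{C_*M}\,\bigl(\tau+1/\tau+O(e^{-c|s|/|M|^{1/2}})\bigr)$, and
the amplitude is close to a positive multiple of $t^\gamma$. The saddle-point
method shows that the integral is nonzero and gives the first formula.

At integer points put $u=\sqrt{C_*/M}$. On the rest of the Cauchy contour,
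$\|j\Ima t\|\ge c$ for a positive proportion of the $j\le1/u$. Since $d\ge1/u$,
the product in \eqref{eq:damp} is at most $e^{-c/u}$ there.
\end{proof}

Put $\phi(s)=\mathcal L(M(s),s)$. For real $s>0$, write $M=M(s)$ and
$R=M/\sqrt n$, and suppose that $M$ and $n/M$ are large. On a disc of radius
$cR$ about $s$ we then have $\phi=E+o(\sqrt M)$. By Cauchy's estimates,
\begin{equation}\label{eq:derivs}
 -\phi^{(j)}(s)\asymp\sqrt M/R^j\qquad(j=1,2,3).
\end{equation}
Let $d_*$ be the largest integer with $M(d_*)\ge n^{5/8}$, and put
$h_*=-\phi'(d_*)$. For a large constant $H$ and $H\le h\le h_*$, define $s_h$
and $\sigma>0$ by
\[
 \phi'(s_h)=-h,\qquad \sigma^{-2}=-\phi''(s_h).
\]
As $h$ increases, $s_h$ increases and $\sigma$ decreases. With $M$ and $R$
evaluated at $s_h$,
\begin{equation}\label{eq:scales}
 M\asymp\frac n{h^2},\qquad\frac{\sigma^2}R\asymp\frac1h,\qquad
 \frac{R^2}{\sigma^2}\asymp\sqrt M,\qquad\frac1{\sigma^2R}=O(n^{-1/16}).
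\end{equation}
Fix $c_1>0$ so small that $|\sigma^2\phi''+1|\le1/2$ on the disc
$|s-s_h|\le2c_1R$. For $k$ analytic on this disc and real on the real axis, put
\[
 \Sigma[k]=\sum_{|d-s_h|\le c_1R}k(d)e^{\phi(d)}x^d ,
\]
and let $\mathfrak m$ be the largest of the numbers $e^{\phi(d)+hd}$ in this
sum. Lemma~\ref{lem:interp}, \eqref{eq:upper}, and the concavity of $E$ give
\begin{equation}\label{eq:window}
 \D_n(x)=\Sigma[1]+O(\mathfrak me^{-c\sqrt M}),\qquad
 x\D_n'(x)-s_h\D_n(x)=\Sigma[s-s_h]+O(\mathfrak me^{-c\sqrt M}).
\end{equation}
Call $k$ \emph{admissible} if $k(s)=s-s_h+O(|s-s_h|^2/R)$, with a fixed implied
constant.

\begin{proposition}\label{prop:outer}
Let $\eps>0$ be small, let $H$ and $\sigma_0$ be large in terms of $\eps$, and
let $n$ be large. The following hold for $H\le h\le h_*$.
\begin{enumerate}
\item[(i)] Where $\sigma\ge\sigma_0$, we have
$|\D_n(x)-2\Rea\mathcal G|\le\eps|\mathcal G|$, with $\mathcal G$ continuous
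and nonzero. It has a continuous argument that equals $\Psi_n(H)+o(1)$ at
$h=H$ and $\pi s_h+o(1)$ where $\sigma=\sigma_0$.
\item[(ii)] Where $\sigma\le\sigma_0$ and $s_h$ is an integer, $\D_n(x)$ has
sign $(-1)^{s_h}$.
\item[(iii)] If $\D_n(x)=0$ and $k$ is admissible, then $\Sigma[k]$ has the
sign of $x\D_n'(x)$, and $|\Sigma[k]|\ge c\,\mathfrak me^{-C\sigma^2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\sigma^2\asymp\sqrt M/h^2$, the errors in \eqref{eq:window} are
negligible compared with $\mathfrak me^{-C\sigma^2}$.

Let $\sigma\ge\sigma_0$. The equation $\phi'(s)=-\lambda$ has a solution
$\hat s=s_h+i\pi\sigma^2(1+O(1/h))$. Put
\[
 \mathcal G=\sqrt{-2\pi/\phi''(\hat s)}\;e^{\phi(\hat s)+\lambda\hat s},
 \qquad\text{so that}\quad|\mathcal G|\ge\mathfrak me^{-C\sigma^2}.
\]
Apply \eqref{eq:lindelof} on the rectangle whose horizontal sides pass through
$\hat s$ and its conjugate. The vertical sides are negligible by
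\eqref{eq:scales}. On the upper side the integrand has Gaussian decay of width
$\sigma$ about $\hat s$, and $e^{2\pi is}=O(e^{-\sigma^2})$. Hence, for
admissible $k$,
\[
 \Sigma[1]=2\Rea\mathcal G+O(\eps'|\mathcal G|),\qquad
 \Sigma[k]=-2\pi\sigma^2\bigl(\Ima\mathcal G+O(\eps'|\mathcal G|)\bigr),
 \qquad\eps'=\frac1\sigma+\frac1h .
\]
This proves the inequality in (i), and it proves (iii) in this range.

Taylor's formula gives $\arg\mathcal G=\pi s_h+O(\sigma^4/R)$, which is the
claim at $\sigma=\sigma_0$. At $h=H$, let $\lambda$ run over the segment from
$H$ to $H+i\pi$. The equation $L(z)=\lambda$ has a unique solution with large
real part. Both $\mathcal G$ and $G_n$ are the leading term of
$(2\pi i)^{-1}\iint e^{nt+\lambda s}f_s(e^{-t})\,dt\,ds$ at the corresponding
saddle, computed in the two orders of integration. Both are positive at
$\lambda=H$. So $\mathcal G/G_n\to1$ uniformly on the segment, and the
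continued arguments agree up to $o(1)$.

Now let $\sigma\le\sigma_0$, and put
$\vartheta(s)=\sum_{d\in\mathbb Z}(-1)^de^{-(d-s)^2/(2\sigma^2)}$. By Taylor's
formula and the last estimate in \eqref{eq:scales},
\[
 \Sigma[1]=e^{\phi(s_h)+hs_h}\vartheta(s_h)+o(\mathfrak m),\qquad
 \Sigma[k]=e^{\phi(s_h)+hs_h}\sigma^2\vartheta'(s_h)+o(\mathfrak m).
\]
By Jacobi's triple product, the real zeros of $\vartheta$ are the points of
$\mathbb Z+\frac12$, they are simple, and $\vartheta(0)>0$. Hence
$(-1)^s\vartheta(s)\ge c$ at integers $s$, and
$|\vartheta|+\sigma^2|\vartheta'|$ is at least $c$ times the largest term of
$\vartheta$. These bounds are uniform for $\sigma\le\sigma_0$: for small
$\sigma$ the two largest terms decide, and otherwise compactness applies. This
proves (ii) and the rest of (iii).
\end{proof}

\begin{lemma}\label{lem:top}
Let $n$ be large. There are points $h_*<h^{(d_*+1)}<\dots<h^{(m-1)}$ such that
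$\D_n(x)$ has sign $(-1)^d$ at $h=h^{(d)}$. For each $h\ge h_*$ there is a $d$
with $d_*-1\le d<m$ such that the terms of $\D_n(x)$ of degrees other than $d$
and $d+1$ have total modulus $O(e^{-cn^{1/16}})$ times the largest term.
\end{lemma}
\begin{proof}
For $d_*-2\le d\le m$, Lemma~\ref{lem:interp} gives
$\log f(n,d)=E(d)+O(\log n)$; for bounded $M(d)$, use $f(n,d)\ge1$. In this
range the second differences of $E$ are at most $-cn^{1/16}$. At $h=h_*$ the
term of degree $d_*$ exceeds its neighbours by a factor $e^{cn^{1/16}}$, so the
concave sequence $E(d)+h_*d$ has its maximum at $d_*$. Both claims now follow
from \eqref{eq:upper}, with $h^{(d)}=\frac12(E(d-1)-E(d+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Fix a small $\eps$, then large $H$ and $\sigma_0$, and then a large integer
$j_0$. Let $\Psi_\infty(\rho)=j_0\pi$ and $h_0=\log\rho-\kappa\log n$. By
Lemma~\ref{lem:origin} and Hurwitz's theorem, for large $n$ the polynomial
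$\D_n$ has $j_0$ distinct zeros in $(-e^{h_0},0]$, and its sign at $-e^{h_0}$
is $(-1)^{j_0}$.

Define $\Psi$ on $[h_0,h_*]$ as follows. On $[h_0,H]$ let $\Psi=\Psi_n$, except
that in type II we take $\Psi=\arg G_n^*$ for $|h-h_c|\le\eps$. Beyond $H$, let
$\Psi=\arg\mathcal G$ while $\sigma\ge\sigma_0$, and $\Psi=\pi s_h$ afterwards.
By Propositions~\ref{prop:typeI}, \ref{prop:mid}, \ref{prop:waves},
and~\ref{prop:outer}, $\D_n(x)$ has sign $(-1)^j$ wherever $\Psi=j\pi$.

The function $\Psi$ is continuous apart from at most four small jumps. At each
jump one of the two approximations has a small relative error. So the sign
there is also $(-1)^j$ if $\Psi$ jumps over $j\pi$. We have
$\Psi(h_0)=j_0\pi+o(1)$ and $\Psi(h_*)=d_*\pi$. Hence the points
$\inf\{h:\Psi(h)\ge j\pi\}$, for $j_0<j\le d_*$, increase strictly and carry
the signs $(-1)^j$. Lemma~\ref{lem:top} continues the alternation up to
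$j=m-1$, and the sign at $-\infty$ is $(-1)^m$. This gives $m-j_0$ further
zeros. So $\D_n$, which has degree $m$, has $m$ distinct real zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
We first treat the two extreme values of $N$, indexed by $\iota\in\{0,1\}$:
\[
 \iota=0:\ \ N=n+1,\ \ \Delta(s)=1;\qquad
 \iota=1:\ \ N=n+1+\lfloor2\sqrt n\rfloor,\ \ \Delta(s)=\lfloor2\sqrt n\rfloor-2s .
\]
In both cases $N-(s+\iota)^2=M(s)+\Delta(s)$. We show that
\begin{equation}\label{eq:goal}
 xD_n'(x)D_N(x)>0\quad\text{at every negative zero $x$ of $D_n$},
\end{equation}
using the ranges of the preceding proof.

\medskip\noindent\textbf{Case 1: $h\le h_0$.}
The series $(1-q)f_d$ has nondecreasing coefficients, and its pole at $1$ has
the highest order. Repeating the first step of Lemma~\ref{lem:origin} for it
gives
\[
 \frac{n^2}{N-n}(D_N-D_n)(w/n^2)\to2w\mathcal E'(w)-\mathcal E(w)
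\]
locally uniformly. Since the zeros of $\mathcal E$ are simple, \eqref{eq:goal}
follows.

\medskip\noindent\textbf{Case 2: $h_0\le h\le H$.}
Since $V=\lambda^2/4+O(1)$ as $h\to\infty$, \eqref{eq:b-incr} shows that $b$
increases to $\pi/2$. With $\nu=N-n\le2\sqrt n+1$, we therefore have
\[
 \Ima(e^{\nu t_h}-1)\ge\sin(\nu b/\sqrt n)\ge c\nu|t_h|,\qquad
 \Ima(z_h/t_h)\ge c|z_h/t_h|,
\]
where $c$ depends only on $H$. The second bound uses \eqref{eq:b-incr} and the
limit $\arg(z_h/t_h)\to\pi/4$ as $h\to-\infty$. By
Proposition~\ref{prop:typeI}, $G_n$ is almost purely imaginary at a zero of
$D_n$. So if $j_0$ is large, both $xD_n'(x)$ and $D_N(x)$ have the sign of
$-\Ima G_n$.

\medskip\noindent\textbf{Case 3: $H\le h\le h_*$.}
Put $\psi(s)=\mathcal L(M(s)+\Delta(s),s+\iota)-\phi(s)$. Lemma~\ref{lem:interp}
and Cauchy's estimates give
\begin{equation}\label{eq:partials}
 \partial_M\mathcal L=(1+o(1))\sqrt{C_*/M},\qquad
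 \partial_s\mathcal L=o\bigl(|M|^{1/2}/|s|\bigr)
\end{equation}
as $|M|$ and $|s|^2/|M|$ tend to infinity. If also $R\to\infty$, then for
$\iota=1$ we have $\Delta(s)\sim M(s)/\sqrt n$. Hence, on discs of radius $cR$,
\[
 \psi(s)\sim\sqrt{C_*/M(s)}\quad(\iota=0),\qquad
 \psi(s)\sim\sqrt{C_*M(s)/n}\quad(\iota=1).
\]
By Cauchy's estimates again, whenever $R$ and $n/M$ exceed a large constant
$K$,
\begin{equation}\label{eq:psi}
 (-1)^\iota\psi'(s)\asymp\psi/R\ge c/n,\qquad\psi''=O(\psi/R^2).
\end{equation}
Thus $e^{\psi(s)}=e^{\psi(s_h)}(1+\psi'(s_h)k(s))$ with $k$ admissible. The
concave majorant $2\sqrt{C_*(M+\Delta)}$ for the coefficients of
$x^{-\iota}D_N$ differs from $E$ by $O(1)$. So, as in \eqref{eq:window}, at a
zero of $D_n$ we have
\[
 x^{-\iota}D_N(x)=e^{\psi(s_h)}\psi'(s_h)\Sigma[k]+O(\mathfrak me^{-c\sqrt M}).
\]
Now \eqref{eq:psi} and Proposition~\ref{prop:outer}(iii) give \eqref{eq:goal}.

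\medskip\noindent\textbf{Case 4: $h\ge h_*$.}
Put $\varrho_d=p(N,d+\iota)/p(n,d)$, and take $d$ as in Lemma~\ref{lem:top}.
The proof of that lemma applies to $x^{-\iota}D_N$ with the same $d$. At a zero
of $D_n$, therefore,
\begin{align*}
 xD_n'(x)&=p(n,d+1)x^{d+1}(1+o(1)),\\
 x^{-\iota}D_N(x)&=p(n,d+1)x^{d+1}
 \bigl(\varrho_{d+1}-\varrho_d+O(e^{-cn^{1/16}})\bigr).
\end{align*}
It suffices to prove that $(-1)^\iota(\varrho_{d+1}-\varrho_d)\ge c/n$. If
$M(d+1)\ge K\sqrt n$, this follows from \eqref{eq:psi}.

Otherwise $\theta=2(\sqrt n-d-1)$ is bounded, and
\[
 M(d+1)=(1+o(1))\theta\sqrt n,\qquad M(d)=(1+o(1))(\theta+2)\sqrt n .
\]
For $j\in\{d,d+1\}$, \eqref{eq:partials} gives
\begin{equation}\label{eq:rho-top}
 \log\varrho_j\sim\Delta(j)\sqrt{C_*/M(j)}
 \qquad\text{if }M(j)\to\infty\text{ and }\Delta(j)\ge1 .
\end{equation}
Also $p(j^2+M,j)=p_2(M):=[q^M](q;q)_\infty^{-2}$ for $M\le j$, and $p_2$ is
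strictly increasing.

Let $\iota=0$. If $M(d+1)$ is bounded, then $\varrho_{d+1}\ge1+c$ while
$\varrho_d\to1$. If it is large, the claim follows from \eqref{eq:rho-top}.

Let $\iota=1$, so that $\Delta(d+1)=\lfloor\theta\rfloor$ and
$\Delta(d)=\lfloor\theta\rfloor+2$. If $\theta<1$, then $M(d+1)\le d+1$. Hence
$\varrho_{d+1}=1$, whereas $\log\varrho_d\asymp n^{-1/4}$. If $\theta\ge1$,
then \eqref{eq:rho-top} gives
$\log\varrho_d/\log\varrho_{d+1}\ge\sqrt{1+2/\theta}+o(1)$. This completes the
proof of \eqref{eq:goal}.

\medskip\noindent\textbf{Proof of (i).}
By \eqref{eq:goal}, $D_N(x)/x$ has sign $(-1)^j$ at $-r_{n,j}$. It is positive
at $0$, and $\deg D_N\in\{m,m+1\}$. Hence $D_n\prec D_N$ for both extreme
values of $N$. The case $\iota=0$ shows that $r_{n,j}$ decreases strictly with
$n$. Now let $N$ be the larger extreme value and $n<N'\le N$. Then, whenever
the terms are defined,
\[
 r_{N',j}<r_{n,j}<r_{N,j+1}\le r_{N',j+1},
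\]
so $D_n\prec D_{N'}$.

\medskip\noindent\textbf{Proof of (ii).}
Let $N=(\sqrt n+1)^2+\beta$ be the least integer in the stated range. If
$\deg D_N\ge m+2$, there is nothing to prove. Otherwise $\deg D_N=m+1$, and we
put $\varrho_d=p(N,d+1)/p(n,d)$. By the estimates in Lemma~\ref{lem:top}, the
outermost zero of each polynomial is determined by its two top terms, so
\[
 \frac{r_{N,m}}{r_{n,m-1}}=\frac{\varrho_{m-1}}{\varrho_m}
 \bigl(1+O(e^{-cn^{1/16}})\bigr).
\]
With $\theta=2(\sqrt n-m)\in[0,2)$, we now have $\Delta(m)=\theta+\beta\ge1$
and $\Delta(m-1)=\theta+\beta+2$. If $M(m)$ is bounded, as it is when $n$ is a
square, then $\varrho_m\ge1+c$ and $\varrho_{m-1}\to1$. If $M(m)$ is large,
then $\beta\ge3$, and \eqref{eq:rho-top} gives
\[
 \Bigl(\frac{\log\varrho_m}{\log\varrho_{m-1}}\Bigr)^2
 \ge(1+o(1))\frac{(\theta+3)^2(\theta+2)}{\theta(\theta+5)^2}.
\]
The numerator exceeds the denominator by $18-4\theta-2\theta^2\ge2$. So in both
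cases $r_{N,m}<r_{n,m-1}$. By monotonicity this inequality persists for all
larger $N$, and it is incompatible with $D_n\prec D_N$.
\end{proof}

\end{document}
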